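# A sharp criterion for large deviations of intersection measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mori proved a large deviation principle (LDP) for the intersection measure of $p$ independent tight symmetric Markov processes, under continuity, trace, ultracontractivity and $L^p$-Kato assumptions on their heat kernels. We assume only tightness and the resolvent bound used to construct the intersection measure. For processes with a common Dirichlet form, we show that this LDP holds in the weak topology if and only if $\|T_t\|_{1\to\infty}=o(t^{-p/(p-1)})$ as $t\downarrow0$. It then holds in the $\tau$-topology. We also treat processes with different integrability exponents, and we prove a full LDP without tightness. The main tool is a new inequality for symmetrized products of kernels.

## 1. Introduction

### 1.1 Setting

Let $E$ be a locally compact separable metric space, $m$ a Radon measure with full support, and $p\ge2$ an integer. Let $X^1,\dots,X^p$ be independent irreducible $m$-symmetric Hunt processes with fixed starting points, regular Dirichlet forms $(\mathcal E^i,\mathcal F^i)$, semigroups $T^i_t$ and lifetimes $\zeta_i$. We write $\mathcal E(u)=\mathcal E(u,u)$ and give $\mathcal F$ the norm $(\mathcal E(u)+\|u\|_2^2)^{1/2}$.

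We assume that transition densities $p^i_t(x,y)$ exist. We take jointly measurable symmetric versions satisfying the Chapman–Kolmogorov equation (see [M3, §2.1]). No continuity is assumed. Put
$$r^i_\alpha=\int_0^\infty e^{-\alpha t}p^i_t\,dt,\qquad r^i=r^i_1,\qquad \ell^i_t(A)=\int_0^t1_A(X^i_s)\,ds\quad(A\subset E).$$
The *intersection measure* $\ell^{\rm IS}_t$ is the limit, as $\varepsilon\downarrow0$, of
$$\ell^{\rm IS}_{t,\varepsilon}(dy)=\prod_{i=1}^p\Big(\int p^i_\varepsilon(x,y)\,\ell^i_t(dx)\Big)m(dy);$$
see §4.1. We study
$$Y_t=(t^{-p}\ell^{\rm IS}_t;\ t^{-1}\ell^1_t,\dots,t^{-1}\ell^p_t)\quad\text{under}\quad \widetilde{\mathbb P}_t=\mathbb P(\,\cdot\mid t<\min_i\zeta_i).$$

Fix $q_1,\dots,q_p\in(1,\infty)$ with $\sum 1/q_i=1$, and write $q'=q/(q-1)$. The *homogeneous case* is the case where all forms coincide and all $q_i=p$. Each condition below is understood for every $i$.

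- **(D)** $\sup_x\|r^i(x,\cdot)\|_{q_i}<\infty$.
- **(K)** $\sup_x\|r^i_\alpha(x,\cdot)\|_{q_i}\to0$ as $\alpha\to\infty$.
- **(T)** For each $\epsilon>0$ there is a compact $B$ with $\sup_x\int_{B^c}r^i(x,y)\,m(dy)\le\epsilon$.
- **(U)** $t^{q_i'}\|T^i_t\|_{1\to\infty}\to0$ as $t\downarrow0$.
- **(C$_B$)** The map $u\mapsto1_Bu$ is compact from $\mathcal F^i$ to $L^{2q_i}$. We write **(C$_{\rm loc}$)** if this holds for all compact $B$.

With $q_i=p$, (D) is the hypothesis under which $\ell^{\rm IS}_t$ is constructed in [M1], and (K) is the $L^p$-Kato condition.

### 1.2 Previous results

König and Mukherjee [KM] proved the LDP for $Y_t$ for Brownian motions in a bounded smooth domain.

Mori [M1] extended it to symmetric Hunt processes, with the vague topology on the first component. He takes $q_i=p$ and assumes (T), (D), (K) and the following:

- the heat kernels are bounded and continuous;
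- $\int p_t(x,x)\,m(dx)\asymp t^{-\rho/2}$ for small $t$, for some $\rho>0$;
- $\|T_t\|_{1\to\infty}\le Ct^{-\mu/2}$ for small $t$, for some $\mu<2p/(p-1)$.

In [M2], Mori proved a *weak* LDP for Brownian motions in unbounded smooth domains. That proof extends to other processes satisfying (K) and an equicontinuity condition on the heat kernel. For sub-probability occupation measures he obtained an upper bound, and noted that the matching lower bound fails in general.

Park [P] recently proved an exponential approximation of $\ell^{\rm IS}_t$ against all bounded measurable functions for Brownian motions on $\mathbb R^d$, and deduced an LDP modulo translations. Relations between (D), (K) and Sobolev embeddings are studied in [M3, KuM].

### 1.3 New results

Let $\lambda_i$ and $\Sigma_i\in[0,\infty]$ be the bottoms of the spectrum and of the essential spectrum of $\mathcal E^i$. On $\mathcal H_i=\{\psi\in\mathcal F^i:\psi\ge0,\ \|\psi\|_2\le1\}$ define
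$$I_i(\psi)=\mathcal E^i(\psi)+\Sigma_i(1-\|\psi\|_2^2)-\lambda_i,\qquad \infty\cdot0=0.$$
Set
$$J(\mu;\mu_1,\dots,\mu_p)=\sum_iI_i(\psi_i)\quad\text{if }\mu_i=\psi_i^2m,\ \psi_i\in\mathcal H_i,\ \mu=\Big(\prod_i\psi_i^2\Big)m,$$
and $J=\infty$ otherwise. Under (D) and (T) all $\Sigma_i$ are infinite, and $J$ is the rate function of [M1].

We write $\mathcal M_f$, $\mathcal M_1$, $\mathcal M_{\le1}$ for the finite, probability and sub-probability measures. The $\tau$-topology is generated by integrals of bounded Borel functions. The $\tau_c$-topology is generated by those with compact support. They are finer than the weak and vague topologies, respectively. All LDPs have speed $t$, and the bounds are asserted for sets in the $\sigma$-field generated by these integrals. As usual, rate functions are lower semicontinuous, and good ones have compact level sets.

**Theorem A.** *Assume (D) and (T).*

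1. *Conditions (U) and (C$_E$) are equivalent.*
2. *If they hold, $Y_t$ satisfies the LDP on $\mathcal M_f\times\mathcal M_1^p$ in the $\tau$-topology, with good rate function $J$.*
3. *In the homogeneous case they are necessary for the LDP with good rate function $J$, even in the weak topology.*

This removes the continuity, trace and Kato assumptions from [M1], replaces the ultracontractivity assumption by the optimal one, and strengthens the topology.

Tightness can be replaced by the following condition on the individual processes.

- **(F)** For every $x$ and every bounded Borel $V$,
$$\limsup_{t\to\infty}\frac1t\log\mathbb E_x\big[e^{\langle V,\ell^i_t\rangle};t<\zeta_i\big]\le\Lambda_i(V):=\sup_{\psi\in\mathcal F^i,\ \|\psi\|_2=1}\Big\{\int V\psi^2dm-\mathcal E^i(\psi)\Big\}.$$

By Lemma 2.2, (F) follows from (D) and (T). It also holds for Brownian and stable processes in arbitrary domains.

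**Theorem B.** *Assume (D) and (F).*

1. *Suppose (C$_{\rm loc}$) holds, as it does under (U). Then $Y_t$ satisfies the full LDP on $\mathcal M_f\times\mathcal M_{\le1}^p$ in the $\tau_c$-topology, with good rate function $J$. The first factor may be given the $\tau$-topology if (C$_E$) holds. So may the $i$-th occupation factor if $\Sigma_i=\infty$.*
2. *In the homogeneous case, (C$_{\rm loc}$) is necessary for the LDP with rate function $J$, even in the vague topology.*

The term containing $\Sigma_i$ is the cost of mass escaping to infinity. It accounts for the gap between the bounds in [M2].

**Theorem C.** *Assume only (D) and (U). For every $\theta>0$,*
$$\lim_{\varepsilon\downarrow0}\limsup_{t\to\infty}\frac1t\log\sup\mathbb E\exp\Big(\theta\big|\langle f,\ell^{\rm IS}_t-\ell^{\rm IS}_{t,\varepsilon}\rangle\big|^{1/p}\Big)=0,$$
*where the supremum is over all starting points and all Borel $f$ with $|f|\le1$.*

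This extends Park's approximation of the mutual intersection measure beyond Brownian motion. Park's LDP modulo translations is of a different kind and is not implied by our results.

Section 7 gives a process for which the LDP holds although (K) fails, and another for which (D) and (T) hold but the conclusion fails. Our necessity statements concern the rate function $J$. We do not decide whether another rate function works when compactness fails.

**Method.** We follow the approximation scheme of [KM]. Moments of $\ell^{\rm IS}$ are controlled by norms of symmetrized products of resolvent kernels. In [M1, M2], short time increments are estimated after discarding the symmetrization, and this is where (K) is needed. We keep the symmetrization. Lemma 3.2 shows that it makes the norm small as soon as a Sobolev-type operator norm is small.

## 2. Analytic preliminaries

We assume (D) from now on, and drop the index $i$ when treating one process. Unmarked integrals are with respect to $m$.

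Put $b=2q/(2q-1)$. For a measurable kernel $K\ge0$ on $E\times E$, define
$$[K]=\sup_x\|K(x,\cdot)\|_q,\qquad \|K\|_*=\|K\|_{L^b\to L^{2q}}.$$
A symmetric $K$ maps $L^{q'}\to L^\infty$ and $L^1\to L^q$ with norm at most $[K]$. By Riesz–Thorin,
$$\|K\|_*\le[K]\quad\text{for symmetric }K.\tag{2.1}$$
Fix $D\ge1$ bounding all the suprema in (D).

By duality, $s(\alpha):=\|r_\alpha\|_*$ is the best constant in
$$\|u\|_{2q}^2\le s(\alpha)\big(\mathcal E(u)+\alpha\|u\|_2^2\big).\tag{2.2}$$
So (D) implies a Sobolev inequality, as shown in [M3]. Varopoulos' theorem [Da, Theorem 2.4.2], applied to $e^{-\alpha t}T_t$ in dimension $2q'$, gives
$$c_q^{-1}s(\alpha)^{q'}\le\sup_{t>0}t^{q'}e^{-\alpha t}\|T_t\|_{1\to\infty}\le c_q\,s(\alpha)^{q'}.\tag{2.3}$$
The constants take this form by rescaling time.

**Lemma 2.1.**

(a) *For each $\delta>0$, $p_t(x,y)$ is bounded on $t\ge\delta$. Condition (U) is equivalent to $s(\alpha)\to0$ as $\alpha\to\infty$. In particular, (K) implies (U).*

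(b) *The map $u\mapsto1_Bu$ is compact from $\mathcal F$ to $L^2$ if $B$ is compact, or if $B=E$ and (T) holds.*

(c) *For $B$ as in (b), (U) implies (C$_B$). Conversely, (C$_E$) implies (U).*

*Proof.* (a) Boundedness follows from (2.3) and Chapman–Kolmogorov. If $s(\alpha)\to0$, take $t=1/\alpha$ in (2.3) to get (U). For the converse, split the supremum in (2.3) at a small fixed time and use that $\|T_t\|_{1\to\infty}$ decreases. The last claim follows from (2.1).

(b) By the spectral theorem, $\|u-T_tu\|_2^2\le t\mathcal E(u)$. For compact $B$ the operator $1_BT_t$ is Hilbert–Schmidt, which proves the first case. For $B$ as in (T), Schur's test bounds the $L^2$ operator norm of the kernel $r1_{B^c\times B^c}$ by $\epsilon$. Hence $\|1_{B^c}u\|_2^2\le\epsilon\|u\|_{\mathcal F}^2$, which proves the second case.

(c) By (2.2), $\|u-T_tu\|_{2q}^2\le2s(1/t)\mathcal E(u)$. On $\mathcal F$, the map $1_BT_t$ is compact into $L^2$ and bounded into $L^\infty$, hence compact into $L^{2q}$. So (U) implies (C$_B$). Conversely, (C$_E$) and Ehrling's lemma give $\|u\|_{2q}^2\le\epsilon\mathcal E(u)+C_\epsilon\|u\|_2^2$ for all $\epsilon>0$. Thus $s(\alpha)\to0$. ∎

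**Lemma 2.2.** *Condition (F) holds under (T). It also holds if, for a metric $d$ on $E$, some $N$ and some $a\in(0,1]$,*
$$\sup_xm\{y:d(x,y)\le R\}\le CR^N\ \ (R\ge1),\qquad \sup_x\mathbb E_x[d(x,X_1)^a;1<\zeta]<\infty.$$

The first statement is a form of Takeda's $L^p$-independence theorem (see [FOT, §6.4]). The proof of the second uses a weight argument in the style of Hulanicki and Barnes.

*Proof.* Let $P^V_tf(x)=\mathbb E_x[e^{\langle V,\ell_t\rangle}f(X_t);t<\zeta]$, $a_t=\sup P^V_t1$ and $\Lambda=\Lambda(V)$. By submultiplicativity, $\rho=\lim t^{-1}\log a_t$ exists. We must show $\rho\le\Lambda$. Since $p_1$ is bounded,
$$\sup|P_t^Vf|\le Ce^{t\Lambda}\|f\|_2\qquad(t\ge1).\tag{2.4}$$

Under (T), let $v=\int_Br(\cdot,y)\,dy\in L^2$. Then $P^0_11\le e\int r(\cdot,y)\,dy\le e(v+\epsilon)$. Hence
$$a_{n+1}\le C_\epsilon e^{n\Lambda}+e^{1+\sup|V|}\epsilon\,a_n.$$
For small $\epsilon$ this gives $a_n=O(e^{n\Lambda})$.

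In the second case, suppose $\rho>\Lambda$. The triangle inequality for $d^a$ and the Markov property give
$$\mathbb E_x[e^{\langle V,\ell_n\rangle}d(x,X_n)^a;n<\zeta]\le C\sum_{j=1}^na_{j-1}a_{n-j}\le C_\epsilon ne^{(\rho+\epsilon)n}.$$
Split according to whether $d(x,X_n)\le e^{\delta n}$, and use (2.4). This yields
$$\rho\le\max(\Lambda+\delta N/2,\ \rho+\epsilon-a\delta),$$
which is false for small $\delta$ and $\epsilon<a\delta$. ∎

## 3. A symmetrization inequality

For a function $h$ on $E^k$, let $\operatorname{Sym}h$ be its average over all permutations of the variables.

**Lemma 3.1.** *Let $\phi\ge0$ with $\|\phi\|_q\le1$. Let $N_1,\dots,N_L\ge0$ be kernels with $[N_l]\le1$ and $\|N_l\|_*\le\kappa$. Put $V_lg=N_l(\phi^{q-1}g)$. Then, everywhere on $E$,*
$$V_1\cdots V_L1\le\beta(L,\kappa):=(L!)^{-1/q'}+L\kappa^{1/q'}.$$

*Proof.* Let $\nu=\phi^qm$, a sub-probability measure. Split $V_l=V_l^++V_l^-$ by restricting $N_l(x,y)$ to $\{\phi(y)\ge\phi(x)\}$ and to $\{\phi(y)<\phi(x)\}$. For $g\ge0$, Hölder's inequality gives
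$$(V_lg(x))^{q'}\le\int g^{q'}d\nu,\qquad (V_l^-g(x))^{q'}\le\int_{\{\phi<\phi(x)\}}g^{q'}d\nu.\tag{3.1}$$
In particular $V_l1\le1$. Iterating (3.1),
$$(V_1V_2^-\cdots V_L^-1)^{q'}\le\nu^{\otimes L}\{\phi(y_1)>\dots>\phi(y_L)\}\le1/L!.$$

Next, $\|\phi^{q-1/2}\|_b\le1$, so
$$\int V_l^+1\,d\nu\le\iint\phi(x)^{q-1/2}N_l(x,y)\phi(y)^{q-1/2}\,dx\,dy\le\kappa.$$
Since $V_l^+1\le1$, (3.1) gives $V_{l-1}V_l^+1\le\kappa^{1/q'}$. The lemma now follows from the identity
$$V_1\cdots V_L=V_1V_2^-\cdots V_L^-+\sum_{l=2}^LV_1\cdots V_{l-1}V_l^+V_{l+1}^-\cdots V_L^-.\qquad∎$$

**Lemma 3.2.** *For every $\eta\in(0,1)$ there are $\kappa>0$ and $C<\infty$, depending only on $q$ and $\eta$, with the following property.*

*Let $K$ be a symmetric kernel with $[K]\le1$, let $0\le K_j\le K$ for $2\le j\le k$, and let $g\ge0$ with $\|g\|_q\le1$. Put*
$$h(x_1,\dots,x_k)=g(x_1)\prod_{j=2}^kK_j(x_{j-1},x_j).$$
*Call $j\in\{2,\dots,k-1\}$ exceptional if both $\|K_j\|_*$ and $\|K_{j+1}\|_*$ exceed $\kappa$. If at most $\kappa k$ indices are exceptional, then*
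$$\|\operatorname{Sym}h\|_q\le C\eta^k.$$

*Proof.* **Step 1: ranks.** For $j\ge2$ define
$$u_j(x)=\frac{\#\{i<j:\ K_j(x_i,x_j)\ge K_j(x_{j-1},x_j)\}}{j-1}\in(0,1],\qquad w=\prod_{j=2}^ku_j.$$
Fix $x$ and evaluate these functions at $(x_{\pi(1)},\dots,x_{\pi(k)})$ for a uniform random permutation $\pi$.

Given $\pi(j),\dots,\pi(k)$, the values $u_{j+1},\dots,u_k$ are determined, and $\pi(j-1)$ is uniform on the remaining $j-1$ indices. So the conditional probability of $\{u_j\le v\}$ is at most $v$. The conditional mean of $u_j^{-1/q}$ is therefore at most $\int_0^1v^{-1/q}dv=q'$. It follows that $\operatorname{Sym}(w^{-1/q})\le(q')^k$.

Apply Hölder's inequality to the average over $\pi$, and use $(q')^{q-1}\le e$:
$$(\operatorname{Sym}h)^q\le\operatorname{Sym}(h^qw^{1/q'})\,\big(\operatorname{Sym}(w^{-1/q})\big)^{q-1}\le e^k\operatorname{Sym}(h^qw^{1/q'}).$$
Thus
$$\|\operatorname{Sym}h\|_q^q\le e^ka_k,\qquad a_n:=\int_{E^n}g(x_1)^q\prod_{j=2}^nK_j(x_{j-1},x_j)^q\,u_j^{1/q'}\,dx.\tag{3.2}$$
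Note that $1\ge a_1\ge a_2\ge\cdots$.

**Step 2: one block.** Suppose the block $(n,n+2L]\subset(1,k]$ contains no exceptional index. Fix $x_1,\dots,x_n$ and define
$$\phi(y)^q=\frac1n\sum_{i=1}^nK(x_i,y)^q.$$
Then $\|\phi\|_q\le1$. For $j$ in the block, counting the indices $i>n$ and $i\le n$ separately gives
$$u_j\le\frac{2L}n+\frac{\phi(x_j)^q}{K_j(x_{j-1},x_j)^q}$$
whenever the denominator is positive and finite. With $\epsilon_n=(2L/n)^{1/q'}$, we get almost everywhere
$$K_j(x_{j-1},x_j)^qu_j^{1/q'}\le\epsilon_nK_j(x_{j-1},x_j)^q+K_j(x_{j-1},x_j)\phi(x_j)^{q-1}.$$
The two terms on the right have $x_j$-integrals at most $\epsilon_n$ and $1$.

Multiply these inequalities over the block and integrate. The terms containing a factor $\epsilon_n$ contribute at most $(1+\epsilon_n)^{2L}-1$. The remaining term is $V_1\cdots V_L1(x_n)$, in the notation of Lemma 3.1, with
$$N_l(x,z)=\int K_{n+2l-1}(x,y)\,\phi(y)^{q-1}K_{n+2l}(y,z)\,dy.$$

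Minkowski's and Hölder's inequalities give $[N_l]\le1$. Multiplication by $\phi^{q-1}$ is a contraction from $L^{2q}$ to $L^b$. Hence
$$\|N_l\|_*\le\|K_{n+2l-1}\|_*\|K_{n+2l}\|_*\le\kappa,$$
because one factor is at most $\kappa$ and the other is at most $1$ by (2.1). Lemma 3.1 now gives
$$a_{n+2L}\le2\beta(L,\kappa)\,a_n\qquad\text{for }n\ge n_0(q,L,\kappa).$$

**Step 3: constants.** Choose $L$ large, and then $\kappa\le1/(4L)$ small, so that $2\beta(L,\kappa)\le(\eta^q/e)^{4L}$. This is possible because $L!$ grows superexponentially.

Cut $(n_0,k]$ into consecutive blocks of length $2L$. At least $k/(4L)-n_0-1$ of them contain no exceptional index. So $a_k\le C(\eta^q/e)^k$, and (3.2) finishes the proof. ∎

## 4. The intersection measure and its approximation

### 4.1 Construction

A *smoothing sequence* is a sequence of bounded symmetric kernels $Q_n\ge0$ with $\int Q_n(x,y)\,dy\le1$ and $Q_n\to1$ strongly on $L^q$. These operators are contractions on every $L^a$. For a finite measure $\ell$, write $Q_n\ell=\int Q_n(x,\cdot)\,\ell(dx)$.

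One example is $Q_n=T_{\varepsilon_n}$ with $\varepsilon_n\to0$. For a second, fix a Borel set $B$, a countable base $(O_n)$, and compact sets $E_n\uparrow E$ with $E_n\subset\operatorname{int}E_{n+1}$. Partition $E_n$ by the sets $B,E_1,\dots,E_n,O_1,\dots,O_n$, and call the atoms of positive measure *cells*. Let $\Pi_n$ average a function over each cell and set it to zero off the cells. Then $\Pi_n$ commutes with $1_B$. By martingale convergence, $\Pi_n\to1$ strongly on $L^a$ for $1\le a<\infty$.

Given smoothing sequences $Q^i_n$ and a bounded Borel $f$, put
$$M^n_{\mathbf t}(f)=\int f\prod_iQ^i_n\ell^i_{t_i}\,dm.$$
We use either $\mathbf t=(t,\dots,t)$, written $t$, or a vector $\mathbf e$ of independent mean-one exponential times, independent of the processes.

Let $G^i_k$ be the density of $\mathbb E[(\ell^i_{t_i})^{\otimes k}]$. For exponential times and starting point $x_0$, the Markov property gives
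$$G_k=k!\operatorname{Sym}h_k,\qquad h_k(x_1,\dots,x_k)=\prod_{j=1}^kr(x_{j-1},x_j),\qquad\|h_k\|_q\le D^k.$$
For deterministic times, $G_k\le e^tk!\operatorname{Sym}h_k$.

If the $U_{ia}$ are smoothing kernels or differences of them, Fubini's theorem gives a version of Le Gall's moment formula (cf. [C, Chapter 2]):
$$\mathbb E\prod_{a=1}^k\int f\prod_iU_{ia}\ell^i_{t_i}\,dm=\int_{E^k}f^{\otimes k}\prod_i(U_{i1}\otimes\dots\otimes U_{ik})G^i_k.\tag{4.1}$$
By Hölder's inequality, all mixed $k$-th moments of $M^n_{\mathbf t}(f)$ and $M^{n'}_{\mathbf t}(f)$ have the same limit as $n,n'\to\infty$. So $M^n_{\mathbf t}(f)$ converges in every $L^k(\mathbb P)$ to some $M_{\mathbf t}(f)$. Interlacing two sequences shows that the limit does not depend on the smoothing.

The map $f\mapsto M_t(f)$ is linear and positive, and $\mathbb EM_t(f)=\int f\prod_iG^i_1$. It is therefore almost surely continuous along each bounded monotone sequence. As in the construction of regular conditional distributions, there is a random finite measure $\ell^{\rm IS}_t$ with $M_t(f)=\langle f,\ell^{\rm IS}_t\rangle$ a.s. for each $f$. On the survival event it is the measure of [M1].

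### 4.2 Exponential approximation

Case (b) of the next proposition is Theorem C.

**Proposition 4.1.** *Assume one of the following:*

(a) *(C$_B$) holds and $Q^i_n=\Pi_n$;*

(b) *(U) holds, $B=E$ and $Q^i_n=T^i_{\varepsilon_n}$ with $\varepsilon_n\to0$.*

*Then, for every $\theta>0$,*
$$\lim_{n\to\infty}\limsup_{t\to\infty}\frac1t\log\sup\mathbb E\exp\big(\theta|M_t(f)-M^n_t(f)|^{1/p}\big)=0,$$
*where the supremum is over all starting points and all Borel $f$ with $|f|\le1_B$.*

*Proof.* We show in Steps 2 and 3 that, for each process, each $\eta>0$ and all large $n$,
$$\big\|1_{B^k}(1-Q_n)^{\otimes k}\operatorname{Sym}h_k\big\|_q\le C\eta^k\quad\text{for all }k\text{ and }x_0.\tag{4.2}$$

**Step 1: (4.2) implies the proposition.** By Cauchy–Schwarz we may assume $0\le f\le1_B$. Put $Z_{\mathbf t}=M_{\mathbf t}(f)-M^n_{\mathbf t}(f)$.

Replace $Q^i_{n'}$ by $Q^i_n$ one factor at a time, and let $n'\to\infty$. This writes $Z_{\mathbf e}$ as a sum of $p$ terms. By (4.1), the $i$-th term has $k$-th moment
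$$\int f^{\otimes k}\ \prod_{j<i}(Q^j_n)^{\otimes k}G^j_k\ \cdot(1-Q^i_n)^{\otimes k}G^i_k\ \cdot\prod_{j>i}G^j_k.$$
For even $k$, Hölder's inequality and (4.2) give
$$\mathbb EZ_{\mathbf e}^k\le C(k!)^p(pD^{p-1}\eta)^k.$$
Given $a>\theta$, choose $\eta$ with $a(pD^{p-1}\eta)^{1/p}\le\frac12$. For large $n$,
$$\mathbb Ee^{a|Z_{\mathbf e}|^{1/p}}\le2\sum_{k\text{ even}}\frac{a^k}{k!}(\mathbb EZ_{\mathbf e}^k)^{1/p}\le C'.\tag{4.3}$$

We now pass to deterministic $t\ge1$. Every $M^{n'}_{\mathbf t}(f)$ increases in each time variable. Also, $M^n_{\mathbf t}(f)$ varies by at most $C_nt^{p-1}$ over $[t-1,t+1]^p$, since $\|Q_n\ell\|_q\le c_n\ell(E)$. Hence, almost surely,
$$Z_t\le Z_{\mathbf e}+C_nt^{p-1}\ \text{ on }\{\mathbf e\in[t,t+1]^p\},\qquad -Z_t\le-Z_{\mathbf e}+C_nt^{p-1}\ \text{ on }\{\mathbf e\in[t-1,t]^p\}.$$
Both events are independent of $Z_t$ and have probability at least $ce^{-pt}$. With (4.3) this gives $\mathbb Ee^{a|Z_t|^{1/p}}\le e^{pt+o(t)}$, uniformly in $f$ and the starting points.

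By Jensen's inequality, the limit superior in the proposition is at most $p\theta/a$ for large $n$. Since $a$ is arbitrary, the proposition follows.

**Step 2: (4.2) in case (a).** Put
$$r_B=r1_{B\times B},\qquad A=(\Pi_n\otimes\Pi_n)r_B,\qquad\Delta=r_B-A.$$
The kernel $A$ is symmetric, and $[A]\le D$. We claim that
$$\big\||\Delta|\big\|_*\to0\quad\text{as }n\to\infty.\tag{4.4}$$

The operator $r_B:L^b\to L^{2q}$ equals $\iota\iota^*$, where $\iota$ is the compact map in (C$_B$). So it maps the unit ball into a compact set $\mathcal K$, and $A=\Pi_nr_B\Pi_n$ maps it into $\Pi_n\mathcal K$. Since $\Pi_n\to1$ uniformly on $\mathcal K$, the set $\mathcal K\cup\bigcup_n\Pi_n\mathcal K$ is relatively compact. Given $\epsilon>0$, there are therefore $l$ and $\gamma>0$ such that all its elements $v$ satisfy
$$\|v1_F\|_{2q}\le\epsilon\quad\text{whenever }m(F\cap E_l)\le\gamma.$$

Let $f,g\ge0$ lie in the unit ball of $L^b$, and put $N=\gamma^{-1/b}$. Split off from $f$ its restriction to $E_l\cap\{f\le N\}$. The remainder is supported on a set $F$ as above. Do the same for $g$, and use $|\Delta|\le r_B+A$ on the remainders. This gives
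$$\iint f(x)|\Delta(x,y)|g(y)\,dx\,dy\le4\epsilon+N^2\iint_{E_l\times E_l}|\Delta|.$$
The last integral tends to $0$ by martingale convergence. This proves (4.4).

Now expand
$$1_{B^k}h_k=1_B(x_1)\,r(x_0,x_1)\prod_{j=2}^k(A+\Delta)(x_{j-1},x_j)$$
into $2^{k-1}$ terms. Call $j$ a *double index* of a term if its $j$-th and $(j+1)$-th factors are both $A$.

A term with a double index $j$ is, as a function of $x_j$, a linear combination of indicators of cells. So $(1-\Pi_n)^{\otimes k}$ annihilates it.

Apply Lemma 3.2 to the absolute value of each remaining term, with $K=(r+A)/(2D)$. By (4.4) there are no exceptional indices for large $n$. The operator $(1-\Pi_n)^{\otimes k}$ commutes with $\operatorname{Sym}$ and with $1_{B^k}$, and has norm at most $2^k$. The left side of (4.2) is thus at most $C(8D\eta)^k$. As $\eta$ is arbitrary, (4.2) follows.

**Step 3: (4.2) in case (b).** As in [KM, M2], separate short and long times:
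$$A=\int_\delta^\infty e^{-t}p_t\,dt,\qquad\Delta=\int_0^\delta e^{-t}p_t\,dt\le e\,r_{1/\delta}.$$
Let $\kappa$ be given by Lemma 3.2. By Lemma 2.1(a), we may fix $\delta$ with $\|\Delta\|_*\le\kappa$. Define
$$F_z(x,y)=(1-T_\varepsilon)\big[A(z,\cdot)A(\cdot,y)\big](x),\qquad\omega(\varepsilon)=\sup_z\|F_z\|_{L^q(E^2)}.$$
We claim that $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.

Let $c$ bound $p_t$ for $t\ge\delta$. Then $A\le c$ and $\int A(x,\cdot)\le1$. Chapman–Kolmogorov also gives $(1-T_\varepsilon)A(\cdot,y)\le c\varepsilon$. For $u=A(z,\cdot)$ and $v=A(\cdot,y)$,
$$\begin{aligned}\|(1-T_\varepsilon)(uv)\|_2^2&\le\langle uv,(1-T_\varepsilon)(uv)\rangle\\&=\langle u^2v,(1-T_\varepsilon)v\rangle+\tfrac12\iint p_\varepsilon(x,x')(u(x)-u(x'))^2v(x)v(x')\,dx\,dx'.\end{aligned}$$
Integrate in $y$. The first term contributes at most $c\varepsilon\|u\|_2^2\le c^2\varepsilon$. The second contributes at most $c\langle u,(1-T_\varepsilon)u\rangle\le c^2\varepsilon$. So $\|F_z\|_2^2\le2c^2\varepsilon$. Since $\|F_z\|_1\le2$ and $\|F_z\|_\infty\le c^2$, interpolation proves the claim.

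Expand $h_k$ as in Step 2. By Lemma 3.2, the terms with at most $\kappa k$ double indices contribute at most $C(8D\eta)^k$ to (4.2).

In any other term, choose at least $\kappa k/2$ pairwise non-adjacent double indices. Applying $1-T_\varepsilon$ in such a variable $x_j$ replaces two factors by $F_{x_{j-1}}(x_j,x_{j+1})$. In the other variables use $\|1-T_\varepsilon\|_{q\to q}\le2$. Then integrate from $x_k$ backwards. When $\omega(\varepsilon)\le1$, these terms together contribute at most $(4D)^k\omega(\varepsilon)^{\kappa k/2}$. This proves (4.2). ∎

## 5. Occupation measures

We need a Donsker–Varadhan principle that allows loss of mass. For related results see [FOT, §6.4] and [JK]. We treat one process and put $L_t=\ell_t/t$. Call a bounded Borel function *admissible* if it has compact support, or if $\Sigma=\infty$.

**Proposition 5.1.** *The level sets of $I$ are weakly compact in $\mathcal F$. On them, $\psi\mapsto\int g\psi^2$ is weakly continuous for each admissible $g:E\to\mathbb R^d$.*

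*Under (F), $t^{-1}\log\mathbb P_x(t<\zeta)\to-\lambda$, and $\langle g,L_t\rangle$ satisfies the LDP under $\mathbb P_x(\cdot\mid t<\zeta)$ with good rate function*
$$I_g(z)=\inf\Big\{I(\psi):\psi\in\mathcal H,\ \int g\psi^2=z\Big\}.$$

*Proof.* **The rate function.** If $\Sigma=\infty$, then $\mathcal F$ embeds compactly in $L^2$, and the first two assertions follow.

Let $\Sigma<\infty$. If $\psi_n=\psi+v_n$ with $v_n\rightharpoonup0$ in $\mathcal F$, then
$$I(\psi_n)=I(\psi)+\mathcal E(v_n)-\Sigma\|v_n\|_2^2+o(1).$$
The spectrum below $\Sigma$ is discrete, so $\liminf I(\psi_n)\ge I(\psi)$. Level sets are bounded in $\mathcal F$, hence weakly compact. Weak continuity follows from Lemma 2.1(b).

Still for $\Sigma<\infty$, take a Weyl sequence $u_n\rightharpoonup0$ in $\mathcal F$ with $\|u_n\|_2=1$ and $\mathcal E(u_n)\to\Sigma$. For $\psi\in\mathcal H$, let $\psi_n$ be the $L^2$-normalization of $|\psi+(1-\|\psi\|_2^2)^{1/2}u_n|$. Then
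$$\int g\psi_n^2\to\int g\psi^2,\qquad\limsup I(\psi_n)\le I(\psi).\tag{5.1}$$

In both cases $I_g$ is good. It is also convex. Indeed, let $w=(a\psi^2+(1-a)\chi^2)^{1/2}$ with $a\in[0,1]$. Then $w(x)w(y)\ge a\psi(x)\psi(y)+(1-a)\chi(x)\chi(y)$, and so
$$\mathcal E(w)=\lim_{t\downarrow0}t^{-1}\langle w,(1-T_t)w\rangle\le a\mathcal E(\psi)+(1-a)\mathcal E(\chi).$$

**Lower bound.** Let $\psi\in\mathcal H$ with $\|\psi\|_2=1$, and let $O$ be an open ball centred at $z=\int g\psi^2$. Given $\epsilon>0$, put $W=\sum_j1_{E\setminus E_{n_j}}$, with $n_j$ increasing so fast that $\int W\psi^2\le\epsilon$.

The function $W$ is locally bounded and tends to infinity at infinity. By Lemma 2.1(b), for $\theta\in\mathbb R^d$ the form
$$\mathcal E(u)+\int(W-\theta\cdot g)u^2$$
has compact resolvent.

Irreducibility makes $T_t$ positivity improving. By quasi-left-continuity, $\langle W,\ell_t\rangle<\infty$ a.s. on $\{t<\zeta\}$. So the Feynman–Kac semigroup of this form is positivity improving too. The lowest eigenvalue $-\Lambda_W(\theta)$ of the form is therefore simple, with a strictly positive eigenfunction [RS, §XIII.12]. By analytic perturbation theory, $\Lambda_W$ is differentiable on $\mathbb R^d$.

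The function $v=p_1(x,\cdot)$ is bounded and integrable. It is nonzero, because $p_s(x,\cdot)\ne0$ for small $s$ and $T_{1-s}$ improves positivity. By the spectral theorem,
$$\frac1t\log\mathbb E_{vm}\big[e^{\langle\theta\cdot g-W,\ell_t\rangle}v(X_t);t<\zeta\big]\to\Lambda_W(\theta).$$
Since $\Lambda_W(\theta)\ge\theta\cdot z-\mathcal E(\psi)-\epsilon$, the Legendre transform satisfies $\Lambda_W^*(z)\le\mathcal E(\psi)+\epsilon$.

Apply the Gärtner–Ellis lower bound [DZ, Theorem 2.3.6] to a smaller ball around $z$, under the finite measures $e^{-\langle W,\ell_t\rangle}v(X_t)1_{\{t<\zeta\}}\mathbb P_{vm}$. These weights are uniformly bounded. Adding an initial time interval of length one changes $\langle g,L_t\rangle$ by $O(1/t)$. Using the Markov property and letting $\epsilon\to0$, we obtain
$$\liminf_{t\to\infty}\frac1t\log\mathbb P_x(\langle g,L_t\rangle\in O,\ t<\zeta)\ge-\mathcal E(\psi).$$
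Together with (F) for $V=0$, this gives the survival asymptotics. Together with (5.1), it gives the LDP lower bound.

**Upper bound.** By (F),
$$\limsup_{t\to\infty}\frac1t\log\mathbb E_x\big[e^{t\theta\cdot\langle g,L_t\rangle}\mid t<\zeta\big]\le\Lambda(\theta\cdot g)+\lambda\le I_g^*(\theta).$$
The variables are bounded, so the exponential Chebyshev bound [DZ, Theorem 4.5.3] gives the upper bound with rate $I_g^{**}=I_g$. ∎

## 6. Proofs of Theorems A and B

### Sufficiency in Theorem B

For $\psi\in\prod_i\mathcal H_i$ put
$$\mathbf I(\psi)=\sum_iI_i(\psi_i),\qquad\Phi(\psi)=\Big(\Big(\prod_i\psi_i^2\Big)m;\ \psi_1^2m,\dots,\psi_p^2m\Big).$$
The sets $\mathcal L_a=\{\mathbf I\le a\}$ are weakly compact. The map $\Phi$ is continuous on them for the topologies in the theorem, by Proposition 5.1, the compactness hypothesis and Hölder's inequality. Hence $\{J\le a\}=\Phi(\mathcal L_a)$ is compact, and $J$ is good.

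Fix finitely many of the test functions defining the topology, and let $\Gamma$ be the corresponding evaluation map into $\mathbb R^d$. Choose $B$ satisfying (C$_B$) such that the test functions of the first component vanish off $B$. Define
$$\Gamma_n(\mu;\mu_1,\dots,\mu_p)=\Gamma\Big(\Big(\prod_i\Pi_n\mu_i\Big)m;\ \mu_1,\dots,\mu_p\Big).$$
We have three facts.

1. The map $\Gamma_n$ is a polynomial in finitely many integrals of admissible functions against the $\mu_i$. By Proposition 5.1, independence and the contraction principle, $\Gamma_n(Y_t)$ satisfies the LDP with rate $z\mapsto\inf\{\mathbf I(\psi):\Gamma_n\Phi(\psi)=z\}$.
2. We have $\Gamma_n\Phi\to\Gamma\Phi$ uniformly on each $\mathcal L_a$. Indeed, $\{1_B\psi_i^2:\psi\in\mathcal L_a\}$ is compact in $L^{q_i}$, and $\Pi_n\to1$ uniformly on compact sets.
3. For every $\delta>0$,
$$\lim_{n\to\infty}\limsup_{t\to\infty}\frac1t\log\widetilde{\mathbb P}_t\big(|\Gamma(Y_t)-\Gamma_n(Y_t)|>\delta\big)=-\infty.$$
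This follows from Proposition 4.1(a) and Chebyshev's inequality, since conditioning on survival costs only a factor $e^{O(t)}$.

Let $F\subset\mathbb R^d$ be closed, and let $a<\inf\{\mathbf I(\psi):\Gamma\Phi(\psi)\in F\}$. The compact set $\Gamma\Phi(\mathcal L_a)$ is at distance more than $2\delta$ from $F$, for some $\delta>0$. By fact 2, $\Gamma_n\Phi(\mathcal L_a)$ misses the closed $\delta$-neighbourhood of $F$ for large $n$. Facts 1 and 3 give
$$\limsup_{t\to\infty}\frac1t\log\widetilde{\mathbb P}_t(\Gamma(Y_t)\in F)\le-a.\tag{6.1}$$

If $\mathbf I(\psi)<\infty$ and $\delta>0$, then $|\Gamma_n\Phi(\psi)-\Gamma\Phi(\psi)|<\delta$ for large $n$. Facts 1 and 3 give
$$\liminf_{t\to\infty}\frac1t\log\widetilde{\mathbb P}_t\big(|\Gamma(Y_t)-\Gamma\Phi(\psi)|<2\delta\big)\ge-\mathbf I(\psi).$$
These cylinders form a neighbourhood base at $\Phi(\psi)$, so this is the LDP lower bound.

For the upper bound, let $\mathcal A$ be measurable and let $a<\inf_{\overline{\mathcal A}}J$. Cover the compact set $\{J\le a\}$ by finitely many open cylinders disjoint from $\mathcal A$. The complement of their union is a closed cylinder $\Gamma^{-1}(F)$. It contains $\mathcal A$ and misses $\{J\le a\}$, so (6.1) applies. This proves Theorem B(1).

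### Necessity

Consider the homogeneous case, and suppose $J$ is lower semicontinuous in the vague topology. Let $(u_n)$ be bounded in $\mathcal F$. We show that a subsequence converges in $L^{2p}_{\rm loc}$. By treating positive and negative parts separately, we may assume $u_n\ge0$.

Fix a nonzero $u_0\ge0$ in $\mathcal F$, and put
$$\psi_n=\frac{u_n+u_0}{\|u_n+u_0\|_2}.$$
These functions are bounded in $\mathcal F$, and hence in $L^{2p}$. Pass to a subsequence along which:

- the denominators converge;
- $\psi_n\to\psi$ a.e. and in $L^2_{\rm loc}$, by Lemma 2.1(b);
- $\psi_n^{2p}m$ converges vaguely to a finite measure $\nu$.

The values $J(\Phi(\psi_n,\dots,\psi_n))=p(\mathcal E(\psi_n)-\lambda)$ are bounded. By lower semicontinuity, $J(\nu;\psi^2m,\dots,\psi^2m)<\infty$. Hence $\nu=\psi^{2p}m$.

Thus $\int\chi\psi_n^{2p}\to\int\chi\psi^{2p}$ for each continuous compactly supported $\chi\ge0$. With a.e. convergence, this gives $\psi_n\to\psi$ in $L^{2p}(\chi m)$. So $u_n$ converges in $L^{2p}_{\rm loc}$, which proves Theorem B(2).

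If $J$ is good in the weak topology, we may also take $\chi=1$ and obtain (C$_E$). This proves Theorem A(3).

### The rest of Theorem A

Part (1) is Lemma 2.1(c). Under (T), condition (F) holds by Lemma 2.2, and all $\Sigma_i=\infty$ by Lemma 2.1(b). Theorem B(1) then gives the LDP in the $\tau$-topology. Both $Y_t$ and $\{J<\infty\}$ lie in $\mathcal M_f\times\mathcal M_1^p$, so the LDP restricts to that space. ∎

## 7. Examples

### 7.1 Stable processes with different indices

Let $E\subset\mathbb R^d$ be any connected open set. Let $X^i$ be the isotropic $\alpha_i$-stable process killed on leaving $E$, where $0<\alpha_i\le2$. Suppose
$$\sum_i(d-\alpha_i)_+<d.$$
Then we can choose the exponents with $1/q_i>(1-\alpha_i/d)_+$, so that $q_i'>d/\alpha_i$.

The bound $p^i_t\le Ct^{-d/\alpha_i}$ gives (U). It also gives (D), because $\|p_t(x,\cdot)\|_q\le(\sup p_t)^{1/q'}$. Lemma 2.2 gives (F).

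Theorem B therefore yields a full LDP, with no assumption on the size or the boundary of $E$. For Brownian motions this upgrades the weak LDP of [M2]. It also covers a Brownian motion and a $\frac65$-stable process in $\mathbb R^3$. There the stable resolvent density is not square integrable, so the hypotheses of [M1, M2] fail.

### 7.2 The Kato condition is not necessary, and compactness is not automatic

Fix positive integers $N_n$. Let
$$E=\{o\}\cup\{(n,j):n\ge1,\ 1\le j\le N_n\}$$
be the compact space whose only accumulation point is $o$. Put $(n,0)=o$ and $\rho_{nj}=2^{n+j}$. Define
$$m(o)=1,\qquad m(n,j)=N_n^{-1}\rho_{nj}^{-p},\qquad\mathcal E(u)=\sum_{n,j}\frac{(u(n,j)-u(n,j-1))^2}{\rho_{nj}},$$
with $\mathcal F=\{u\in L^2:\mathcal E(u)<\infty\}$. This is an irreducible regular Dirichlet form, since the functions that are constant off finitely many branches form a core. Condition (T) is trivial. Take $p$ copies of the process and $q_i=p$.

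*Condition (D) holds.* The Green function $g$ of the process killed at $o$ vanishes between different branches, and
$$g((n,j),(n,l))=\sum_{i=1}^{j\wedge l}\rho_{ni}\in[\rho_{n,j\wedge l},\,2\rho_{n,j\wedge l}].$$
Hence $\|g(x,\cdot)\|_p\le2$. Moreover, $r(x,y)\le g(x,y)+r(o,y)\le g(x,y)+1$, and $m$ is finite.

*Condition (K) fails.* Let $x_n=(n,N_n)$, and let $\sigma$ be the hitting time of $o$. Then $\|g(x_n,\cdot)\|_p\ge1$, while $\mathbb E_{x_n}\sigma=\|g(x_n,\cdot)\|_1\to0$. For $y$ on branch $n$, the function $g(\cdot,y)$ is maximal at $x_n$. The Markov property at time $\delta$ therefore gives
$$e\,r_{1/\delta}(x_n,y)\ge\int_0^\delta p_t(x_n,y)\,dt\ge g(x_n,y)\,\mathbb P_{x_n}(\sigma\le\delta).$$
So $[r_\alpha]\ge1/e$ for every $\alpha$.

*If $N_n=n$, the LDP holds.* Let $u(o)=0$, and let $\mathcal E_{(n)}(u)$ be the energy on branch $n$. The sequence $w_j=\rho_{nj}^{-1/2}u(n,j)$ is the convolution of $(2^{-j/2})_{j\ge0}$ with the normalized increments $\rho_{nj}^{-1/2}(u(n,j)-u(n,j-1))$. By Young's inequality, $\sum_jw_j^2\le C\mathcal E_{(n)}(u)$. Therefore
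$$\sum_jm(n,j)\,u(n,j)^{2p}=N_n^{-1}\sum_jw_j^{2p}\le N_n^{-1}\big(C\mathcal E_{(n)}(u)\big)^p.$$
The branches with large $n$ thus contribute uniformly little to the $L^{2p}$ norm on bounded subsets of $\mathcal F$. This gives (C$_E$), and Theorem A applies.

*If $N_n=1$, the conclusion fails.* The functions $\rho_{n1}^{1/2}1_{\{(n,1)\}}$ have disjoint supports, energy $1$ and $L^{2p}$ norm $1$. So (C$_{\rm loc}$) fails. The intersection measure exists, but by Theorem B(2) there is no LDP with rate function $J$, even in the vague topology.
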